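# A Lyapunov functional for quasilinear wave equations on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Wang proved small-data global existence, without a null condition, for a class of quasilinear shifted wave equations on $\mathbb H^n$, $n\ge3$. We give a short proof. A single multiplier produces a weighted energy satisfying $\mathcal E'\le -c\,\mathcal E+C\mathcal E^{3/2}$, and no space-time norms are needed. The proof also gives exponential decay in time and, after completing one square, the case $n=2$.

## 1. Introduction

Let $\Delta$ be the Laplace–Beltrami operator of $\mathbb H^n$, let $\rho=(n-1)/2$, and let $\square_{\mathbb H}=-\partial_t^2+\Delta+\rho^2$. Consider
$$
\square_{\mathbb H}\phi=F_1(\phi,\phi_t)\,\phi_{tt}+F_2(\phi,\phi_t),\qquad (\phi,\phi_t)|_{t=0}=\varepsilon(\psi_0,\psi_1),
\tag{1}
$$
where $F_1,F_2\in C^\infty(\mathbb R^2)$, $F_1(0,0)=F_2(0,0)=0$ and $F_2'(0,0)=0$.

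**Theorem.** *Let $n\ge2$ and $\psi_0,\psi_1\in C_0^\infty(\mathbb H^n)$. For all sufficiently small $\varepsilon>0$, problem (1) has a global solution $\phi\in C^\infty(\mathbb R\times\mathbb H^n)$. Moreover,*
$$
|\phi|+|\phi_t|\le C\varepsilon e^{-c|t|},
$$
*where $c>0$ is an absolute constant and $C$ is independent of $\varepsilon$.*

### Previous results

On $\mathbb R^3$ the corresponding statement is false, by John's blow-up theorem [6]. On $\mathbb H^n$, small-data global existence for power nonlinearities in $\phi$ is due to Fontaine [3] and Sire–Sogge–Wang [10]. Smooth semilinear equations with an added positive mass are treated in [2].

Global existence for (1) with $n\ge3$ is the main theorem of Dai and Wang [1, Theorem 1.1], and theirs is the only earlier proof I know. They combine an energy estimate with a one-parameter family of Morawetz estimates. This gives a local energy estimate for perturbed wave operators in a dyadic space-time norm and its dual. They then run a global iteration in these norms, prove that it contracts, and prove that the limit is smooth. They raise the case $n=2$, which their energy estimate excludes.

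### What is new

We use one multiplier, chosen so that its bulk term is a positive multiple of its own energy, plus a term that is nonnegative for $n\ge3$. The same fixed-time quantity therefore both controls the solution pointwise and absorbs the nonlinear errors. Global existence follows from a scalar differential inequality. The separate energy estimate, the local energy spaces, the dyadic decomposition and the global iteration all drop out. The quasilinear term costs one integration by parts.

Sections 2 and 3 prove the Dai–Wang theorem in full, and Section 4 is needed only for $n=2$. The case $n=2$ and the decay in time appear to be new for (1). The general linear estimate and the low-regularity radial result of [1] (Theorems 1.2 and 1.3 there) are neither used nor reproved.

### Sources of the ideas

Hintz and Zworski [4, §4], following Morawetz, proved exponential local energy decay for the linear equation with $n\ge3$. They applied the multiplier $(\cosh t\cosh r-1)\partial_t+\sinh t\sinh r\,\partial_r$ to $(\sinh r)^\rho\phi$. Our multiplier amounts to
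$$
e^{a(t+r)}(\partial_t+\partial_r)+e^{a(t-r)}(\partial_t-\partial_r).
$$
For $a=1$ this is a multiple of the leading part of theirs. We take $a$ small, so that the spatial decay of $\phi$ pays for the weights in the nonlinear terms. Fractional powers of conformal weights were used on Minkowski space by Lindblad and Sterbenz [8].

Lemma 1 is a weighted form of the Sobolev inequality on hyperboloids due to Klainerman [7] and Hörmander [5, Lemma 7.6.1]; see also Wong [11]. We commute with Killing fields and bound the initial time derivatives as in [1].

### What is quoted

We use the Euclidean Sobolev inequality on a ball, and the classical local theory in the following form ([9, Chapter 9]; see also [5, §6.4]).

**Local existence and continuation.** *Suppose that $|F_1|\le\frac12$ and that the data are smooth and supported within distance $R$ of a point. Then (1) has a smooth solution on $[0,T)\times\mathbb H^n$ for some $T\in(0,\infty]$, supported at time $t$ within distance $R+2t$ of that point. One can choose $T$ so that either $T=\infty$, or $\phi$ or one of its derivatives of order at most two is unbounded.*

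The references work on $\mathbb R^n$. They apply here in global coordinates: the propagation speed is at most $\sqrt2$, so on a bounded time interval the metric may be replaced by the Euclidean one outside a large ball.

## 2. Two lemmas

Use polar coordinates $(r,\omega)$ on $\mathbb H^n$ and write $s=\sinh r$. The volume element is $d\mu=s^{2\rho}\,dr\,d\omega$, and
$$
\Delta=\partial_r^2+2\rho\coth r\,\partial_r+s^{-2}\Delta_\omega .
$$
Fix
$$
a=\tfrac15,\qquad A=\cosh ar,\qquad B=\sinh ar,\qquad \|f\|^2=\int_{\mathbb H^n}A^{-1}f^2\,d\mu .
$$
Thus $A'=aB$, $B'=aA$ and $A^2-B^2=1$. Constants in $\lesssim$ and $\approx$ depend only on $n,F_1,F_2$.

We also use the global coordinates $x=s\omega\in\mathbb R^n$ of the hyperboloid model. In them, $\langle x\rangle:=(1+|x|^2)^{1/2}=\cosh r$ and $d\mu=dx/\langle x\rangle$. The Lorentz boosts are
$$
K_i=\langle x\rangle\,\partial_{x_i},\qquad i=1,\dots,n .
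$$
They are Killing fields of $\mathbb H^n$, so they commute with $\Delta$. Also $\partial_r=\sum_i\omega_iK_i$. We write $K^J$ for a product of $|J|$ boosts.

**Lemma 1.** *For $n\ge2$ and $f\in C_0^\infty(\mathbb H^n)$,*
$$
\sup A^2|f|\lesssim\sum_{|J|\le n}\|K^Jf\| .
$$

*Proof.* We have
$$
\langle x\rangle^{l+1}\partial_{x_i} g=\big(K_i-l\,x_i/\langle x\rangle\big)\big(\langle x\rangle^{l}g\big),\qquad K_i\big(x_j/\langle x\rangle\big)=\delta_{ij}-x_ix_j/\langle x\rangle^2 .
$$
By induction, $\langle x\rangle^{|\alpha|}\partial^\alpha$ is a combination of the $K^J$, $|J|\le|\alpha|$, whose coefficients are polynomials in $x/\langle x\rangle$ and hence bounded.

Fix $x$ and put $\lambda=\langle x\rangle$. On the ball $U=\{y:|y-x|<\lambda/2\}$ we have $\langle y\rangle\approx\lambda$ and $A\approx\lambda^a$. The rescaled Sobolev inequality on $U$ gives
$$
|f(x)|^2\lesssim\lambda^{-n}\sum_{|\alpha|\le n}\int_U\big|\lambda^{|\alpha|}\partial^\alpha f\big|^2dy\lesssim\lambda^{1+a-n}\sum_{|J|\le n}\|K^Jf\|^2 .
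$$
Multiply by $A^4\approx\lambda^{4a}$ and note that $1+5a-n\le0$. ∎

Put $L=-\square_{\mathbb H}$. Our multiplier is
$$
Mf=Af_t+B\,(f_r+\rho\coth r\,f).
$$

**Lemma 2.** *Let $n\ge 2$. There are an absolute constant $\kappa\in(0,a]$ and an energy $E[f](t)=\iint D\,dr\,d\omega$ with the following properties. The density $D$ is a quadratic form in $(f,f_t,\nabla f)$ whose coefficients are independent of $t$ and bounded for bounded $r$. For every smooth $f$ whose spatial support is compact, locally uniformly in $t$,*
$$
\|f\|^2+\|f_t\|^2+\|Mf\|^2\lesssim E[f],
\tag{2}
$$
$$
\frac{d}{dt}E[f]+\kappa E[f]\le2\int Lf\,Mf\,d\mu .
\tag{3}
$$

*Proof for $n\ge3$.* Let $u=s^\rho f$. Then $s^\rho Mf=Au_t+Bu_r$ and
$$
P:=s^\rho Lf=u_{tt}-u_{rr}+s^{-2}\big(\rho(\rho-1)u-\Delta_\omega u\big).
$$
Put $q=s^{-2}\big(|\nabla_\omega u|^2+\rho(\rho-1)u^2\big)$, and write $\equiv$ for equality after integration in $\omega$. Then
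$$
\begin{aligned}
2Pu_t&\equiv\partial_t(u_t^2+u_r^2+q)-\partial_r(2u_tu_r),\\
2Pu_r&\equiv\partial_t(2u_tu_r)-\partial_r(u_t^2+u_r^2-q)+2q\coth r .
\end{aligned}
$$
Multiply the first line by $A$ and the second by $B$, and add. Since $A'=aB$ and $B'=aA$, we get
$$
2P\,(Au_t+Bu_r)\equiv(\partial_t+a)D-\partial_r\Phi+2kq,
\tag{4}
$$
where
$$
\begin{aligned}
D&=A(u_t^2+u_r^2+q)+2Bu_tu_r,\\
\Phi&=B(u_t^2+u_r^2-q)+2Au_tu_r,\\
k&=B\coth r-aA .
\end{aligned}
$$
Here $k\ge0$, because $\tanh ar\ge a\tanh r$ by concavity. So far $n\ge2$ was arbitrary.

Now let $n\ge3$, so that $\rho\ge1$ and $q\ge0$. The coefficients of $D$, as a form in $(f,f_t,\nabla f)$, are bounded near $r=0$. Also $\Phi=O(r^{2\rho-1})\to0$ as $r\to0$. Integrating (4) gives (3) with $\kappa=a$.

For (2), use $A^2-B^2=1$ to complete the square in two ways:
$$
AD=(Au_t+Bu_r)^2+u_r^2+A^2q=(Au_r+Bu_t)^2+u_t^2+A^2q .
\tag{5}
$$
So $E[f]$ bounds $\|Mf\|^2$, $\|f_t\|^2$ and $\iint A^{-1}u_r^2\,dr\,d\omega$.

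If $v(r)$ is Lipschitz and vanishes at $r=0$ and for large $r$, then
$$
a\int_0^\infty e^{-ar}v^2\,dr=2\int_0^\infty e^{-ar}vv_r\,dr .
$$
Since $A\approx e^{ar}$, Cauchy–Schwarz gives Hardy's inequality
$$
\int_0^\infty A^{-1}v^2\,dr\lesssim\int_0^\infty A^{-1}v_r^2\,dr .
\tag{6}
$$
Taking $v=u$ and integrating in $\omega$ bounds $\|f\|^2$. ∎

## 3. Proof of the theorem

Multiplying $F_1$ by a cutoff equal to $1$ near the origin, we may assume $|F_1|\le\frac12$. This is harmless, because the solution will satisfy $|\phi|+|\phi_t|\le C\varepsilon$. Let $\phi$ be the solution on $[0,T)$ given by the local theory.

Let $Z^I$ denote a product of $|I|$ of the fields $\partial_t,K_1,\dots,K_n$. Each of these commutes with $L$ and with $\partial_t$. Set $m=2n+4$, $\phi_I=Z^I\phi$, and
$$
E=\sum_{|I|\le m}E[\phi_I],\qquad W=\sum_{|I|\le m}\big(|\phi_I|+|\partial_t\phi_I|+|M\phi_I|\big).
$$
By (2), $\|W\|^2\lesssim E$. In Steps 1 and 2 we work at a time when $E\le1$.

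**Step 1: pointwise bounds.** Lemma 1 gives
$$
|\phi_J|\lesssim A^{-2}E^{1/2}\le1\qquad\text{for }|J|\le n+4 .
\tag{7}
$$
Put $\gamma=F_1(\phi,\phi_t)$. Applying $Z^I$ to (1), with $|I|\le m$, gives
$$
L\phi_I+\gamma\,\partial_t^2\phi_I=g_I,\qquad g_I=-Z^I\big(F_2(\phi,\phi_t)\big)-[Z^I,\gamma]\phi_{tt} .
$$
We claim that
$$
|\gamma|+|\gamma_t|+|\gamma_r|\lesssim A^{-2}E^{1/2},\qquad |g_I|\lesssim A^{-2}E^{1/2}\,W .
\tag{8}
$$
The first bound follows from (7), $F_1(0,0)=0$ and $\partial_r=\sum\omega_iK_i$.

For the second, Taylor's formula writes $F_2(\phi,\phi_t)$ as a combination of $\phi^2$, $\phi\phi_t$ and $\phi_t^2$ with coefficients smooth in $(\phi,\phi_t)$. By the Leibniz and chain rules, $g_I$ is therefore a finite sum of terms, each a smooth function of $(\phi,\phi_t)$ times a product of at least two factors. The factors have the form
$$
Z^J\phi\ \text{ or }\ Z^J\phi_t\quad(|J|\le m),\qquad\text{or}\qquad Z^J\phi_{tt}\quad(|J|\le m-1),
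$$
and in each product the lengths $|J|$ add up to at most $m$. Bound a factor with the largest $|J|$ by $W$. Every other factor has $|J|\le m/2=n+2$, so (7) applies to it. The smooth coefficient is bounded, also by (7). This proves (8).

**Step 2: the differential inequality.** Let $f=\phi_I$ and $u=s^\rho f$, and define
$$
Q_I=\iint\gamma\,(Au_t^2+2Bu_tu_r)\,dr\,d\omega=\int\gamma f_t\,(2Mf-Af_t)\,d\mu .
$$
Differentiate the first expression in $t$, and integrate the term $\gamma B\,\partial_r(u_t^2)$ by parts. There is no boundary term, since $B(0)=0$. Thus
$$
Q_I'=\int\Big(2\gamma f_{tt}\,Mf+\gamma_tf_t(2Mf-Af_t)-(B\gamma)_r\,f_t^2\Big)d\mu .
$$
Adding (3) gives
$$
\big(E[f]+Q_I\big)'+\kappa E[f]\le\int\Big(2g_I\,Mf+\gamma_tf_t(2Mf-Af_t)-(B\gamma)_r\,f_t^2\Big)d\mu .
$$
By (8), and since $1,B,B'\le A$, both this integrand and $\gamma f_t(2Mf-Af_t)$ are $O(E^{1/2}A^{-1}W^2)$. Their integrals are therefore $O(E^{1/2}\|W\|^2)=O(E^{3/2})$.

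Set $\mathcal E=E+\sum_{|I|\le m}Q_I$. Summing over $I$, we find a constant $C_0=C_0(n,F_1,F_2)$ such that
$$
|\mathcal E-E|\le C_0E^{3/2},\qquad \mathcal E'\le-\kappa E+C_0E^{3/2}\qquad\text{whenever }E\le1 .
\tag{9}
$$

**Step 3: conclusion.** Fix $\delta\in(0,1]$ with $C_0\delta^{1/2}\le\kappa/2$. On any interval $[0,t_0]$ on which $E\le\delta$, (9) gives
$$
\tfrac12E\le\mathcal E\le\tfrac32E,\qquad \mathcal E'\le-\tfrac\kappa2E\le-\tfrac\kappa3\mathcal E .
$$
Hence, on that interval,
$$
E(t)\le3E(0)\,e^{-\kappa t/3}.
\tag{10}
$$

To estimate $E(0)$, write the equation as $\phi_{tt}=(1+F_1)^{-1}(\Delta\phi+\rho^2\phi-F_2)$ and differentiate repeatedly in $t$. By induction, each $\partial_t^j\phi|_{t=0}$ is a smooth function of $(\varepsilon,x)$ determined by the data. It vanishes for $\varepsilon=0$ and for $x$ outside a fixed compact set. So $E(0)\le C\varepsilon^2$ for $\varepsilon\le1$.

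Take $\varepsilon$ so small that $3E(0)<\delta$. Since $E$ is continuous, (10) shows that it never reaches $\delta$. Thus (10) holds on all of $[0,T)$, and (7) gives
$$
|Z^J\phi|\le C\varepsilon e^{-\kappa t/6}\qquad(|J|\le n+4,\ \ 0\le t<T).
$$
In particular, $\phi$ and its derivatives of order at most two are bounded. Hence $T=\infty$, and the decay estimate holds with $c=\kappa/6$.

The hypotheses are preserved by $t\mapsto-t$, so the same argument gives a solution for $t\le0$. The two solutions join smoothly, since all their derivatives at $t=0$ are determined by the data. ∎

This completes the proof for $n\ge3$.

## 4. The hyperbolic plane

The assumption $n\ge3$ entered only in the proof of Lemma 2, so it remains to prove that lemma for $n=2$. Now $u=s^{1/2}f$, and $q=s^{-2}\big(|\nabla_\omega u|^2-\frac14u^2\big)$ has no sign. We change the density by a total derivative:
$$
\tilde D=D-\partial_r\frac{u^2}{2s},\qquad\tilde\Phi=\Phi-(\partial_t+a)\frac{u^2}{2s},\qquad E[f]=\iint\tilde D\,dr\,d\omega .
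$$
Identity (4) remains true with $\tilde D,\tilde\Phi$ in place of $D,\Phi$.

As $r\to0$ we have $u_r=s^{-1/2}\big(\frac12f+O(r)\big)$ and $q=s^{-1}\big(-\frac14f^2+O(r^2)\big)$. Hence $\Phi=ff_t+\frac a2f^2+O(r)$. Since $u^2/s=f^2$, it follows that $\tilde\Phi\to0$.

Put
$$
V=\frac{\cosh r-A}{2s^2},\qquad w=u_r-\frac{A}{2s}\,u=s^{1/2}(f_r+sVf).
$$
The function $V\cosh r$ is positive and continuous on $(0,\infty)$, with limits $(1-a^2)/4$ at $0$ and $1/2$ at $\infty$. So $V\approx1/\cosh r$. Completing the square in the first formula of (5) gives
$$
\tilde D=A^{-1}\big((Au_t+Bu_r)^2+w^2\big)+As^{-2}|\nabla_\omega u|^2+Vu^2 .
\tag{11}
$$
This is a nonnegative form in $(f,f_t,\nabla f)$ whose coefficients are bounded for bounded $r$.

*Proof of (3).* Since $B<a\sinh r$ for $r>0$, the continuous function $k/(\cosh r-A)$ is less than $a$ on $(0,\infty)$. It tends to $0$ at infinity. It tends to $2a/3$ at $0$, because
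$$
k=\tfrac13a(1-a^2)r^2+O(r^4),\qquad \cosh r-A=\tfrac12(1-a^2)r^2+O(r^4).
$$
Its supremum is therefore $a-\kappa$ for some $\kappa\in(0,a)$. Using $k\ge0$ and (11),
$$
2kq\ge-\frac{k}{2s^2}\,u^2\ge-(a-\kappa)Vu^2\ge-(a-\kappa)\tilde D .
$$
Integrating (4) now gives (3).

*Proof of (2).* Put $z=Au/\cosh r$. Since $A\le\cosh r$, we have $A^{-1}z^2\lesssim Vu^2$. Moreover $u_r\tanh r=w\tanh r+z/2$. So (11) gives
$$
\iint A^{-1}\big((Au_t+Bu_r)^2+(u_r\tanh r)^2+z^2\big)\,dr\,d\omega\lesssim E[f].
$$
This bounds $\|Mf\|^2$. It also bounds $\|f_t\|^2$, because $A\ge1$ and $B/A\le\tanh r$ imply
$$
|u_t|\le|Au_t+Bu_r|+|u_r|\tanh r .
$$
Finally, $v=u\tanh r$ satisfies $|v_r|\le|u_r|\tanh r+|z|$ and $u^2\le v^2+z^2$. Applying (6) to $v$ bounds $\|f\|^2$. ∎

This proves Lemma 2, and hence the theorem, for $n=2$.

## References

[1] W. Dai and C. Wang, *Global existence for quasilinear wave equations on hyperbolic space*, arXiv:2607.16063 (2026).

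[2] W. Dai and C. Wang, *Strichartz estimates for Klein–Gordon equations on asymptotically hyperbolic manifolds with applications*, arXiv:2610.11827 (2026).

[3] J. Fontaine, *A semilinear wave equation on hyperbolic spaces*, Comm. Partial Differential Equations 22 (1997), 633–659.

[4] P. Hintz and M. Zworski, *Resonances for obstacles in hyperbolic space*, Comm. Math. Phys. 359 (2018), 699–731; arXiv:1703.01384.

[5] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.

[6] F. John, *Blow-up for quasi-linear wave equations in three space dimensions*, Comm. Pure Appl. Math. 34 (1981), 29–51.

[7] S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985), 631–641.

[8] H. Lindblad and J. Sterbenz, *Global stability for charged scalar fields on Minkowski space*, Int. Math. Res. Pap. (2006); arXiv:math/0410499.

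[9] H. Ringström, *The Cauchy Problem in General Relativity*, European Mathematical Society, 2009.

[10] Y. Sire, C. D. Sogge and C. Wang, *The Strauss conjecture on negatively curved backgrounds*, Discrete Contin. Dyn. Syst. 39 (2019), 7081–7099.

[11] W. W. Y. Wong, *Small data global existence and decay for two dimensional wave maps*, arXiv:1712.07684 (2017).
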